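\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSL}{\mathrm{PSL}(2,\C)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{namedThm}{Theorem}
\newtheorem*{drillThm}{Drilling Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Circle patterns and a sharp form of Brooks' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

%---------------------------------------------------------------------

\section{Introduction}

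A circle pattern on a closed hyperbolic surface is rigid: its combinatorics
and its intersection angles determine the circles and also the surface. A
closed hyperbolic $3$-manifold is likewise determined by its topology. This
paper is concerned with the inverse problem. Given a hyperbolic structure
that depends on continuous parameters, how complicated must a rigid object be
in order to reproduce it up to an error~$\eps$?

Brooks used circle packings to show that every convex cocompact Kleinian group
becomes a subgroup of a cocompact one after an arbitrarily small
quasiconformal deformation. We determine how the volume has to grow as the
deformation gets smaller. A $(1+\eps)$-quasiconformal deformation can always
be found in the group of a closed hyperbolic manifold of volume
$O(\log\log(1/\eps))$. For almost every group, the least possible volume is
\begin{equation*}
|\chi|\,\log\log(1/\eps)
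\end{equation*}
up to absolute constant factors, where $\chi$ is the Euler characteristic of
the conformal boundary. This is theorem~\ref{thm:sharp}. We also show that
every closed hyperbolic surface is within $\eps$ of one that carries a pattern
of $O(\log\log(1/\eps))$ circles with angles $0$ and $\pi/p$, and that the
largest gap between volumes of hyperbolic $3$-manifolds near $V$ is doubly
exponentially small in $V$, and no smaller.

The method is to fill the gaps of a circle packing with spirals of circles,
and to let the circles of a spiral intersect at small complex angles. These
angles are the parameters of Dehn fillings. We choose them one after another,
as in the greedy expansion of a number into unit fractions, so that each new
circle raises the remaining error to a fixed power.

%---------------------------------------------------------------------

\section{A short survey of earlier results}\label{sec:survey}

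Koebe's theorem associates a circle packing with each triangulation of the
sphere. Thurston \cite[ch.~13]{Th} extended it to closed surfaces of higher
genus and to circles that overlap at prescribed angles in $[0,\pi/2]$. Bobenko
and Springborn \cite{BS} treat the patterns that correspond to ideal
polyhedra, with arbitrary angles, by minimizing a convex functional. In these
theorems, the surface is part of the solution and cannot be prescribed. In
particular, only countably many surfaces carry a packing whose gaps are all
triangles. Brooks \cite{Br85,Br86} proved that these surfaces are dense, and
he drew the following consequence.

\begin{namedThm}[Brooks]
For every $\eps>0$, a convex cocompact Kleinian group has a
$(1+\eps)$-quasiconformal deformation that is contained in a cocompact
Kleinian group.
\end{namedThm}

He first packs the conformal boundary so that the gaps are triangles and
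quadrilaterals. To each quadrilateral he assigns a continued fraction, which
is finite if the quadrilateral can be filled by a certain procedure. A small
deformation makes all these continued fractions finite. The theorem gives no
bound on the covolume. Fuchs, Purcell, and Stewart \cite{FuPS} have used the
construction to obtain explicit knots with a prescribed geometric limit. Like
them, and like Agol and D.~Thurston in the appendix of \cite{La}, we turn a
packing into a manifold by doubling a polyhedron along faces of two colors.

Since the covolume is our measure of complexity, we need to know something
about manifolds of bounded volume. By J{\o}rgensen and Thurston
\cite[ch.~5,~6]{Th}, they are the Dehn fillings of finitely many manifolds,
and the volumes form a closed well-ordered set; see also Gromov \cite{Gr}.
Neumann and Zagier \cite{NZ} found the asymptotic change of volume under Dehn
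filling. The number of manifolds with a given volume was studied by Hodgson
and Masai \cite{HM} and by Millichap \cite{Mi}. We will use the following
theorem of Futer, Purcell, and Schleimer \cite[theorem~1.2]{FPS}, which builds
on work of Hodgson and Kerckhoff and of Brock and Bromberg. Here $M^{\geq\mu}$
denotes the $\mu$-thick part of $M$.

\begin{drillThm}
Let $0<\mu\leq\log3$ and $J>1$. Let $\Sigma$ be a geodesic link in a
hyperbolic $3$-manifold $M$ of finite volume, with total length
\begin{equation*}
\ell\leq\min\Big\{\frac{\mu^5}{6771\cosh^5(0.6\mu+0.1475)},\
\frac{\mu^{5/2}\log J}{11.35}\Big\}.
\end{equation*}
Give $N=M-\Sigma$ its complete hyperbolic metric. Then there are natural
$J$-bilipschitz inclusions $M^{\geq\mu}\to N^{\geq\mu/1.2}$ and
$N^{\geq\mu}\to M^{\geq\mu/1.2}$, which are inverse to each other wherever
both are defined.
\end{drillThm}

The model for our estimates is a classical fact about sums of $k$ unit
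fractions. The greedy algorithm of Fibonacci and Sylvester \cite{Sy} leaves an
error that is doubly exponentially small in $k$, and by Curtiss \cite{Cu} one
cannot do better when approximating $1$ from below.

%---------------------------------------------------------------------

\section{Main results}\label{sec:main}

We first fix the notation. Theorem~\ref{thm:basic} is the basic construction,
and it is proved in section~\ref{sec:proof}. Together with the lower bound of
section~\ref{sec:lower}, it yields the main result, theorem~\ref{thm:sharp}.

Hyperbolic $3$-manifolds are complete and orientable. Throughout,
$\Gamma\subset\PSL$ is a non-elementary, torsion free, convex cocompact
Kleinian group with domain of discontinuity $\Omega\neq\emptyset$. Its
quasiconformal deformations, up to conjugacy, form a connected complex
manifold $\QC(\Gamma)$ of real dimension
\begin{equation*}
d=3\,|\chi(\Omega/\Gamma)|.
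\end{equation*}
`Almost every' refers to the Lebesgue measure class on this manifold.

\begin{definition}
Let $V(\Gamma,\eps)$ be the infimum of the volumes of closed hyperbolic
$3$-manifolds whose group contains a $(1+\eps)$-quasiconformal deformation of
$\Gamma$.
\end{definition}

A \emph{packing} for $\Gamma$ is a $\Gamma$-invariant, locally finite family
of closed round discs in $\Omega$ with disjoint interiors, such that each
component of the complement in $\Omega$ is a triangle or a quadrilateral
bounded by circular arcs. These components are the \emph{gaps}. We require
that opposite discs of a quadrilateral gap are disjoint. Finite packings of
the sphere are defined in the same way, with the trivial group in place of
$\Gamma$.

Every $\Gamma$ has a packing \cite{Br86}; see also \cite[section~2]{FuPS}. (If
two opposite discs of a quadrilateral touch outside of it, finitely many of
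the insertions described in section~\ref{sec:quad} remove the contact.) After
inserting one more orbit of discs, we may assume that a packing for $\Gamma$
has a triangular gap, and we always do.

\begin{theorem}\label{thm:basic}
There is an absolute constant $C$ with the following property. If $\Gamma$ has
a packing with $m$ orbits of quadrilateral gaps, then
\begin{equation*}
V(\Gamma,\eps)\leq C\,m\,\log\log(1/\eps)+O(1)\qquad\text{as }\eps\to0.
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $\Gamma$, we have $V(\Gamma,\eps)=O(\log\log(1/\eps))$. Moreover,
there are absolute constants $c,C>0$ such that, for almost every
$\Gamma'\in\QC(\Gamma)$,
\begin{equation*}
c\,d\;\leq\;\liminf_{\eps\to0}\frac{V(\Gamma',\eps)}{\log\log(1/\eps)}
\;\leq\;\limsup_{\eps\to0}\frac{V(\Gamma',\eps)}{\log\log(1/\eps)}
\;\leq\;C\,d.
\end{equation*}
\end{theorem}

The lower bound cannot hold for all $\Gamma'$, because a dense set of these
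groups already lie in groups of closed manifolds. We do not know whether the
limit exists.

With real angles in place of complex ones, the construction gives a statement
about circle patterns in Thurston's sense. Here the angle $0$ stands for
tangency.

\begin{theorem}\label{thm:patterns}
Let $X$ be a closed orientable hyperbolic surface. Within Teichm\"uller
distance $\eps$ of $X$ there is a hyperbolic surface which carries a circle
pattern with $O(\log\log(1/\eps))$ circles, such that the nerve is a
triangulation and each angle is $0$ or $\pi/p$ with an integer $p$.
\end{theorem}

The overlaps are essential. A surface of given genus has only exponentially
many triangulations with $n$ vertices, and each of them determines at most one
packed surface. By the Borel--Cantelli lemma, a packing of tangent circles
therefore needs at least $c\log(1/\eps)$ circles for almost every $X$.

The last theorem describes how densely the volumes lie on the real line.

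\begin{theorem}\label{thm:gaps}
Let $g(V)$ be the length of the longest open interval in $[V,V+1]$ that
contains no volume of a hyperbolic $3$-manifold. There are constants $c,C>0$
such that, for all large $V$,
\begin{equation*}
\exp(-e^{CV})\leq g(V)\leq\exp(-e^{cV}).
\end{equation*}
The same is true if only closed manifolds are admitted.
\end{theorem}

Theorems~\ref{thm:patterns} and~\ref{thm:gaps} are proved in
section~\ref{sec:other}. In all proofs, $c$ and $C$ denote positive constants
that may change from line to line, and $|z|$ is the maximum norm.

%---------------------------------------------------------------------

\section{The proof of theorem \ref{thm:basic}}\label{sec:proof}

Inserting a disc into a quadrilateral gap leaves two triangles and a smaller
quadrilateral. This defines a map on the space of quadrilaterals, and the map
has a saddle point. After some preparation in section~\ref{sec:deform}, we
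show in section~\ref{sec:quad} that all quadrilateral gaps may be assumed to
lie near this point. In section~\ref{sec:angles}, the map is perturbed by a
complex intersection angle. In section~\ref{sec:greedy}, we use $k$ such
perturbations to steer each gap towards a quadrilateral that can be filled.
The error that remains is doubly exponentially small in $k$, and it is
absorbed by a deformation of $\Gamma$. The result is a configuration of
complex vectors. Section~\ref{sec:structure} shows that it defines a
hyperbolic manifold of volume $O(mk)$.

%---------------------------------------------------------------------

\subsection{Deformations of packings}\label{sec:deform}

The following deformations are the ones used by Brooks.

\begin{proposition}\label{prop:deform}
Let $\cP$ be a packing with $m$ orbits of quadrilateral gaps. There are
$e^{|z|}$-quasiconformal maps $f_z$ of the sphere, $z\in\R^m$, with
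$f_0=\mathrm{id}$, such that $f_z(\cP)$ is a packing for the Kleinian group
$\Gamma_z=f_z\Gamma f_z^{-1}$. The discs and the elements of $\Gamma_z$ depend
real analytically on $z$, and the following holds.
\begin{enumerate}
\item[(i)] The map $f_z$ adds $z_j$ to the logarithm of the conformal modulus
of the $j^{\text{th}}$ quadrilateral gap.
\item[(ii)] Suppose a topological quadrilateral in the sphere contains a
triangular gap. Then, for some $\vartheta<1$, the logarithm of its modulus
changes by at most $\log(1+\vartheta(e^{|z|}-1))$. This is less than $|z|$ if
$z\neq0$, and it is $\vartheta|z|$ to first order.
\item[(iii)] Up to M\"obius transformations, the $f_z(\cP)$ are all packings
of the same combinatorial type for quasiconformal deformations of $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Map the $j^{\text{th}}$ gap conformally to a rectangle and take the Beltrami
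coefficient of the stretch by $e^{z_j}$. Spread these coefficients by the
group generated by $\Gamma$ and the reflections in the discs, and extend them
by zero. Let $f_z$ be the normalized solution of the Beltrami equation. It
depends analytically on $z$ \cite{AB}, and it conjugates reflections to
reflections, so it maps the discs to discs. Assertion (i) is clear.

By the length-area inequality, a quasiconformal map changes the modulus of a
rectangle by a factor which is at most the area average of its dilatation.
Since $f_z$ is conformal on triangular gaps, this gives (ii).

By Marden's isomorphism theorem \cite{Ma}, the extended groups of two packings
of the same type are quasiconformally conjugate. Their deformations are
parametrized by the conformal structures of the gaps \cite{Be}, and triangles
have no moduli. This gives (iii).
\end{proof}

%---------------------------------------------------------------------

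\subsection{Quadrilaterals. The golden quadrilateral}\label{sec:quad}

By a \emph{quadrilateral} we now mean a cyclic chain $Q=(c_0,c_1,c_2,c_3)$ of
touching discs, with opposite discs disjoint, together with a choice of one of
the two complementary regions as the \emph{inside}. We identify quadrilaterals
that differ by a M\"obius transformation of either orientation.

Make $c_1$ and $c_3$ concentric. Seen from the center, each of $c_0$ and $c_2$
subtends the same angle $2s$. Their centers are separated by an angle $2w$,
measured through the inside. Then
\begin{equation*}
0<s<\pi/2,\qquad s<w<\pi-s,
\end{equation*}
and $(s,w)$ are coordinates on the space of quadrilaterals. The logarithms $x$
and $y$ of the moduli of the inside and of the outside form another system of
real analytic coordinates, with values in $\R^2$. This is Bers' simultaneous
uniformization \cite{Be} for the group generated by the four reflections.

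There are two moves. The first is the relabeling
$R(Q)=(c_1,c_2,c_3,c_0)$. The second is defined if $w>2s$. It inserts the disc
$c_4$ that touches $c_0$, $c_1$, and $c_3$, and passes to
$H(Q)=(c_4,c_1,c_2,c_3)$. Thus $H(s,w)=(s,w-s)$. If $w=2s$, then $c_4$ touches
$c_2$ as well, and only triangles remain.

Apply $H$ as often as possible, then $R$, then $H$ as often as possible, and
so on. The numbers of discs inserted in these rounds are the partial quotients
of Brooks' parameter $\beta(Q)\in(0,\infty)$. It satisfies
\begin{equation*}
\beta(HQ)=\beta(Q)-1,\qquad \beta(RQ)=1/\beta(Q),
\end{equation*}
and $\beta-1$ has the sign of $w-2s$. It is rational if and only if the
procedure ends, leaving only triangles. Brooks \cite{Br85} proved that
\emph{$\beta$ is continuous, and that for fixed $y$ it is a homeomorphism
$\R\to(0,\infty)$ as a function of $x$.}

Let $G=R\circ H$, so that $G(Q)=(c_1,c_2,c_3,c_4)$. In the appendix we compute
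that $G$ has a fixed point $Q_*=(s_*,w_*)$, and that the eigenvalues of $DG$
at $Q_*$ are $\lambda=-2.29\ldots$ and $1/\lambda$. Since $\beta(Q_*)$ is the
golden ratio $\phi$, we call $Q_*$ the \emph{golden quadrilateral}. Iterating
$G$ at $Q_*$ produces a Doyle spiral \cite{BDS} in which $c_n$ touches
$c_{n\pm1}$, $c_{n\pm3}$, and $c_{n\pm4}$.

\begin{proposition}\label{prop:golden}
\begin{enumerate}
\item[(i)] Each level set of $\beta$ is the graph of a $1$-Lipschitz function
$x(y)$. For rational levels, this function is analytic.
\item[(ii)] At $Q_*$, we have $|dx|<|dy|$ on the stable direction of $G$ and
$|dy|<|dx|$ on the unstable direction.
\item[(iii)] If $\beta(Q)=\phi$, then $G^n(Q)\to Q_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\beta(Q)$ is rational, fill the inside of $Q$. This gives a packing of
the sphere whose only quadrilateral gap is the outside. By
proposition~\ref{prop:deform}, its deformations form an analytic graph $x(y)$
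with $|x'|<1$. By Brooks' result, this graph is the whole level set, and the
other level sets are monotone limits of such graphs.

(ii) The discs $c_0,\dots,c_4$ form a packing with two triangular and two
quadrilateral gaps. The latter are the outside of $Q$ and the inside of
$G(Q)$. Both the inside of $Q$ and the outside of $G(Q)$ contain the
triangles. Let $v$ be an eigenvector of $DG$ at $Q_*$ with eigenvalue $\nu$.
Proposition~\ref{prop:deform} gives
\begin{equation*}
\max\big(|dx(v)|,\;|\nu|\,|dy(v)|\big)
<\max\big(|dy(v)|,\;|\nu|\,|dx(v)|\big).
\end{equation*}
This implies $|dx(v)|<|dy(v)|$ if $|\nu|<1$, and $|dy(v)|<|dx(v)|$ if
$|\nu|>1$.

(iii) The curve $\{\beta=\phi\}$ is mapped to itself by $G$. Let $Q\neq Q_*$
lie on it, and let $(x_*,y_*)$ be the coordinates of $Q_*$. Comparing the two
packings of five discs, we find
\begin{equation*}
|y(GQ)-y_*|<\max\big(|y(Q)-y_*|,\;|x(GQ)-x_*|\big).
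\end{equation*}
By (i), $|x(GQ)-x_*|\leq|y(GQ)-y_*|$. Hence $|y(GQ)-y_*|<|y(Q)-y_*|$. Since
$G$ is continuous, the iterates converge to $Q_*$.
\end{proof}

\begin{proposition}\label{prop:subdivide}
Let $\mathcal{O}$ be an open neighborhood of $Q_*$. One can insert finitely
many discs into any quadrilateral so that the remaining gaps are triangles and
at most four quadrilaterals, all of which belong to $\mathcal{O}$.
\end{proposition}

\begin{proof}
Let $\mathcal{U}$ be the set of quadrilaterals that are carried into
$\mathcal{O}$ by some sequence of moves. It is open. By
proposition~\ref{prop:golden}~(iii), it contains every $Q$ for which all but
finitely many partial quotients of the irrational number $\beta(Q)$ are $1$.
So it is dense. By Baire's theorem, there is a residual set $S$ of values $s$
for which $\{w:(s,w)\in\mathcal{U}\}$ is dense in $(s,\pi-s)$.

Suppose $w>2s$. For each $w_1\in(s,w-s)$, there is a disc touching $c_1$ and
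$c_3$ that cuts the inside into the quadrilaterals $(s,w_1)$ and $(s,w-w_1)$.
If $s\in S$, we can choose $w_1$ so that both belong to $\mathcal{U}$. In this
case, two quadrilaterals suffice.

Now let $Q$ be arbitrary. If $\beta(Q)=1$, one disc fills it. Otherwise we may
assume $w>2s$, after applying $R$ if necessary. Cut $Q$ as above, where
neither $w_1/s$ nor $(w-w_1)/s$ is an integer. To each piece, apply $H$ as
often as possible, which leads to some $(s,\tilde w)$, and then apply $R$. The
result has $\beta>1$. By the appendix, its first coordinate is
$\arccos(\sin s/\sin\tilde w)$. Locally, this is a non-constant analytic
function of $w_1$. So $w_1$ can be chosen such that it lies in $S$ for both
pieces, and the previous case applies to each of them.
\end{proof}

%---------------------------------------------------------------------

\subsection{Complex intersection angles}\label{sec:angles}

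Discs are represented by unit vectors in $\R^{3,1}$. Two discs overlap at the
angle $\theta$ if $\langle c,c'\rangle=-\cos\theta$. Modify the move $G$ by
letting $c_4$ overlap $c_0$, with
\begin{equation*}
\langle c_0,c_4\rangle=-1+2t,\qquad t=\sin^2(\theta/2),
\end{equation*}
while it still touches $c_1$ and $c_3$. This defines a map $G_t$ with $G_0=G$.
It is given by equations~\eqref{eqn:Gt} of the appendix, which extend
holomorphically to complex $(s,w)$ near $Q_*$ and complex $t$ near $0$. The
discs then become unit vectors in $\C^4$, with respect to the complex bilinear
form.

Each unit vector $c$ defines a reflection $r_c\in\mathrm{O}(4,\C)$. Recall
that $\mathrm{SO}(4,\C)$ is the quotient of
$\mathrm{SL}(2,\C)\times\mathrm{SL}(2,\C)$ by $\pm1$, and that the orientation
preserving isometries of $\HH$ are the pairs $(g,\bar g)$. Let
\begin{equation*}
\pr:\mathrm{SO}(4,\C)\to\PSL
\end{equation*}
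be the projection to the first factor.

Let $b$ be a unit vector orthogonal to $c_0,c_4,c_1$, and let $b'$ be one
orthogonal to $c_0,c_4,c_3$. The M\"obius transformations
$\pr(r_{c_0}r_{c_4})$ and $\pr(r_br_{b'})$ commute. By the appendix, their
multipliers are $e^{\pm u}$ and $e^{\pm v}$, where $u$ and $v$ are small and
\begin{equation}\label{eqn:uv}
t=-\sinh^2\frac u4,\qquad \sinh\frac v4=\frac{i}{\cos s}\,\tanh\frac u4 .
\end{equation}
Thus $v=u\,\tau(s,u)$, where $\tau$ is holomorphic and close to $i/\cos s_*$.
Thurston's equation for Dehn filling along a \emph{slope} $(p,q)$, that is, a
pair of coprime integers, is
\begin{equation}\label{eqn:filling}
pu+qv=2\pi i.
\end{equation}
We also admit the slope $\infty$, which stands for $t=0$.

\begin{proposition}\label{prop:slopes}
If $p^2+q^2$ is large, equations \eqref{eqn:uv} and \eqref{eqn:filling}
determine a holomorphic function $t_{p,q}(s)=O(1/(p^2+q^2))$ on a fixed
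neighborhood of $s_*$. For each $s$ in this neighborhood and each small
complex $t\neq0$, there is a slope with
\begin{equation*}
|t_{p,q}(s)-t|\leq C|t|^{5/4}\qquad\text{and}\qquad p^2+q^2\geq c/|t|.
\end{equation*}
\end{proposition}

\begin{proof}
Equation~\eqref{eqn:filling} says that $u$ is a fixed point of
$F(u)=2\pi i/(p+q\tau(s,u))$. On a fixed small disc, both $F$ and $F'$ are
$O((p^2+q^2)^{-1/2})$. So $F$ is a contraction, and its fixed point
$u_{p,q}(s)$ is holomorphic in $s$. This proves the first assertion.

Given $t$, choose a small $u$ with $t=-\sinh^2(u/4)$. There are real numbers
$p',q'$ with $p'+q'\tau(s,u)=2\pi i/u$. The length $A$ of $(p',q')$ is
comparable to $1/|u|$, hence to $|t|^{-1/2}$. Consider a square of $h\times h$
lattice points around $(p',q')$, where $h=\lceil10\sqrt A\,\rceil$. A first
coordinate $p\neq0$ has at most one prime factor greater than $h$, and this
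prime divides at most one of the second coordinates. Hence the number of
non-coprime pairs in the square is at most
\begin{equation*}
2h+\sum_{l\leq h,\ l\text{ prime}}(h/l+1)^2\leq\tfrac12h^2+O(h\log h).
\end{equation*}
So the square contains a slope $(p,q)$. For this slope,
\begin{equation*}
|u_{p,q}(s)-u|\leq2\,|F(u)-u|\leq CA^{-3/2},
\end{equation*}
and therefore $|t_{p,q}(s)-t|\leq CA^{-5/2}$.
\end{proof}

We write $G_{p,q}$ for the holomorphic map $Q\mapsto G_{t_{p,q}(s)}(Q)$, where
$Q=(s,w)$. As $p^2+q^2\to\infty$, it tends to $G$ together with its
derivatives.

%---------------------------------------------------------------------

\subsection{The greedy choice of slopes. Closing the spirals}
\label{sec:greedy}

We make three choices, in this order: a neighborhood $U$ of $Q_*$, a disc
$\Delta$, and a number $\eta$. None of them depends on $\Gamma$.
Section~\ref{sec:structure} will impose further smallness conditions on them,
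which do not depend on $\Gamma$ either.

Near $Q_*$, choose holomorphic coordinates $(\xi,\zeta)$, real on real
quadrilaterals, in which the stable curve of $G$ is $\{\xi=0\}$ and the
unstable curve is $\{\zeta=0\}$. Let $U=\{|\xi|,|\zeta|<r\}$. By
proposition~\ref{prop:golden}~(ii), the form $d\xi$ at $Q_*$ is a multiple of
$dx-\kappa_0\,dy$ with $|\kappa_0|<1$. So if $\kappa$ and $r$ are small, then
at all real points of $U$, for all complex tangent vectors $v$ and all
$|a|\leq\kappa$,
\begin{equation}\label{eqn:cone}
|dy(v)|\leq|dx(v)|\quad\Longrightarrow\quad
|(d\xi-a\,d\zeta)(v)|\geq c\,|dx(v)|.
\end{equation}

A \emph{vertical curve} is the graph $\xi=h(\zeta)$ of a holomorphic function
on $|\zeta|<r$ with $|h|<r/2$ and $|h'|\leq\kappa$. The \emph{defect} of
$Q=(\xi,\zeta)$ with respect to it is
\begin{equation*}
\delta_h(Q)=\xi-h(\zeta).
\end{equation*}
For small $r$, the derivative of $G$ on $U$ is close to
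$\operatorname{diag}(\lambda,1/\lambda)$. The usual graph transform therefore
applies to every holomorphic map $F$ that is $C^1$-close to $G$: the preimage
in $U$ of a vertical curve $h$ is a vertical curve $\tilde h$, and
\begin{equation}\label{eqn:expand}
\delta_h(F(Q))=a(Q)\,\delta_{\tilde h}(Q),\qquad |a(Q)-\lambda|<\tfrac14 .
\end{equation}
Also, $|\zeta(GQ)|\leq|\zeta(Q)|/2$ on $U$.

Next, choose a rational level curve of $\beta$ that passes close to $Q_*$. By
proposition~\ref{prop:golden}, it crosses the unstable curve transversally at
a point $P\in U$. The quadrilaterals on this level curve are filled by discs
in one fixed combinatorial way, and these discs vary analytically. We call
them the \emph{cap}. Let $\Delta$ be a small disc around $P$ in the
complexification of the level curve. The vectors of the cap extend
holomorphically to $\Delta$, and all their relations persist.

By the inclination lemma \cite{PdM}, the preimages $G^{-n}(\Delta)$ contain
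vertical curves $h_n$ for large $n$. The map $G$ carries $h_{n+1}$ into $h_n$.
The orbit of a point of $h_n$ stays in $U$ until it reaches $\Delta$ after $n$
steps, and $h_n\to0$ uniformly.

Finally, let $\eta>0$ be small. Put $L=50$, and choose $n_1\geq L$ such that
$|h_n|\leq\eta$ for all $n\geq n_1$.

\begin{proposition}\label{prop:greedy}
Let $Q$ be a real quadrilateral within $\eta$ of $Q_*$, and let $k\geq1$.
There are slopes $(p_1,q_1),\dots,(p_k,q_k)$ with $t_{p_i,q_i}=O(\eta)$ on
$U$, and a vertical curve $h$, such that
\begin{equation*}
|\delta_h(Q)|\leq\exp\big(-(9/8)^k\big),
\end{equation*}
and such that the composition
\begin{equation}\label{eqn:word}
G^{n_1}\circ G_{p_k,q_k}\circ\dots\circ G_{p_1,q_1}\circ G^L
\end{equation}
maps $h$ into $\Delta$, with all intermediate points in $U$.
\end{proposition}

\begin{proof}
Let $Q_0=G^L(Q)$. We define the slopes and the points
$Q_i=G_{p_i,q_i}(Q_{i-1})$ inductively. Let $\delta_i$ be the defect of $Q_i$
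with respect to $h_{n_1+k-i}$. Then $\delta_0$ and $\zeta(Q_0)$ are $O(\eta)$.

Suppose that $Q_{i-1}$ is within $O(\eta)$ of $Q_*$. Consider the holomorphic
function
\begin{equation*}
D(t)=\delta_{h_{n_1+k-i}}\big(G_t(Q_{i-1})\big).
\end{equation*}
It is defined and bounded on a disc that does not depend on $i$, $k$, or
$\eta$. By equation~\eqref{eqn:expand}, $|D(0)|\leq3|\delta_{i-1}|$. By the
appendix, $\partial_t\,\xi(G_t(Q_*))\neq0$ at $t=0$. The derivative of
$h_{n_1+k-i}$ is $O(\eta)$ near $\zeta=0$, by Cauchy's estimate. Hence
$|D'(0)|\geq c$. It follows that $D$ has a zero $t$ with
$|t|\leq C|\delta_{i-1}|$.

Choose $(p_i,q_i)$ by proposition~\ref{prop:slopes} for this $t$ and the first
coordinate $s$ of $Q_{i-1}$. (If $t=0$, take the slope $\infty$.) Since $\eta$
is small,
\begin{equation*}
|\delta_i|\leq C|\delta_{i-1}|^{5/4}\leq|\delta_{i-1}|^{9/8},
\qquad
|\zeta(Q_i)|\leq\tfrac12|\zeta(Q_{i-1})|+C|\delta_{i-1}|.
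\end{equation*}
These inequalities keep all $Q_i$ within $O(\eta)$ of $Q_*$, with a uniform
constant, and they give $|\delta_k|\leq\exp(-(9/8)^k)$.

All slopes satisfy $p_i^2+q_i^2\geq c/\eta$, so the maps $G_{p_i,q_i}$ are
$C^1$-close to $G$. Pull $h_{n_1}$ back by these maps and by $G^L$ to obtain
$h$. By equation~\eqref{eqn:expand}, $|\delta_h(Q)|\leq|\delta_k|$.
\end{proof}

Now let $\Gamma$ be as in theorem~\ref{thm:basic}. By
proposition~\ref{prop:subdivide}, it has a packing $\cP$ with $m'\leq4m$
orbits of quadrilateral gaps, all within $\eta$ of $Q_*$. Let
$Q^1(z),\dots,Q^{m'}(z)$ be the corresponding quadrilaterals of $f_z(\cP)$.
The maps $Q^j$, the vectors of the discs, and the elements of $\Gamma_z$
extend holomorphically to a ball around $0$ in $\C^{m'}$. Here the elements of
$\Gamma_z$ are regarded as elements of $\mathrm{SO}(4,\C)$. For given $k$,
apply proposition~\ref{prop:greedy} to each $Q^j(0)$, and let $h^j$ be the
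resulting vertical curve.

\begin{proposition}\label{prop:close}
For large $k$, there is a $z\in\C^{m'}$ with $|z|=O(\exp(-(9/8)^k))$ such that
$Q^j(z)$ lies on $h^j$ for every $j$.
\end{proposition}

\begin{proof}
Let $F_j(z)=\delta_{h^j}(Q^j(z))$. The map $F$ is holomorphic on a ball that
does not depend on $k$, and it is bounded by $2r$. Let $\dot z\in\C^{m'}$,
choose $j$ with $|\dot z_j|=|\dot z|$, and let $v=DQ^j(0)\dot z$. By
proposition~\ref{prop:deform}~(i), $|dx(v)|=|\dot z|$. By part (ii), the
absolute values of the partial derivatives of $y(Q^j(z))$ at $0$ have sum at
most $1$. Hence $|dy(v)|\leq|\dot z|$, and \eqref{eqn:cone} gives
\begin{equation*}
|DF(0)\dot z|\geq c\,|\dot z|.
\end{equation*}
This bound, and Cauchy's bound for the second derivatives of $F$, do not
depend on $k$. Since $|F(0)|\leq\exp(-(9/8)^k)$, the inverse function theorem
yields the required zero of $F$.
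\end{proof}

%---------------------------------------------------------------------

\subsection{The hyperbolic structure}\label{sec:structure}

\emph{The manifold.} The corners of a gap lie on a circle. It bounds a disc
that contains the gap and no further points of tangency. For a triangular gap,
this circle is orthogonal to the three sides. These circles and the circles of
a packing $\cP$ form a circle pattern in the sense of \cite{BS}. Removing the
corresponding open half-spaces from $\HH$ leaves a convex ideal polyhedron
$\Pi(\cP)$. We call its faces \emph{white}, \emph{black}, or \emph{grey},
according as they come from discs, triangles, or quadrilaterals. White and
black faces meet at right angles.

The polyhedron of the packing $c_0,\dots,c_4$ is called a \emph{block}. It has
seven vertices and two grey faces, which belong to $Q$ and $G(Q)$. Inserting
the disc $c_4$ into a gap amounts to gluing a block onto the grey face. In the
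same way, the cap gives a polyhedron with one grey face.

To each grey face of $\Pi(\cP)$, attach a chain of $L+k+n_1$ blocks followed
by a cap. At this point the gluing is only combinatorial. The result is a
polyhedron $\Pi_k$ with a free action of $\Gamma$. Its faces are white and
black, and two faces of each color meet at each ideal vertex. Let $W$ be the
right-angled Coxeter group with one generator for each face, where the
generators of faces with a common edge commute. Let $\cG=W\rtimes\Gamma$.
Counting white and black generators modulo $2$ defines a homomorphism
$\cG\to(\Z/2)^2$. Its kernel $\cG_0$ contains $\Gamma$. It acts freely on the
manifold $\widetilde M_k$ obtained by gluing the copies of $\Pi_k$ indexed by
$W$. The quotient $M_k$ consists of four copies of $\Pi_k/\Gamma$. It has one
torus end for each vertex of $\Pi_k/\Gamma$. The group of this end is
generated by the product of the two white generators and the product of the
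two black generators at the vertex.

We triangulate $\Pi_k/\Gamma$, and hence $M_k$, as follows. Choose a diagonal
in each grey face. Cone each block from the point where $c_0$ touches $c_4$;
this gives six ideal tetrahedra. Triangulate the cap in a fixed way, by coning
from one of its vertices that is not on the grey face. Cut $\Pi(\cP)/\Gamma$
into convex cells with the help of a Dirichlet domain, and subdivide it into
finitely many geodesic tetrahedra, allowing finite vertices. Extend this
subdivision over the first two blocks of each chain by coning from new finite
vertices. The grey face at the far end of these two blocks has no edge in
common with $\Pi(\cP)$, so the other blocks are not affected. Altogether,
$M_k$ has $24m'k+O(1)$ tetrahedra.

\medskip\noindent
\emph{The representation.} Take $z$ from proposition~\ref{prop:close}. It
assigns unit vectors in $\C^4$ to the discs of $\cP$. In one quadrilateral gap
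of each orbit, continue the sequence of vectors $c_0,c_1,c_2,c_3$ according to
the composition~\eqref{eqn:word}. The last four vectors form a quadrilateral
in $\Delta$, so we can add the vectors of the cap. Extend this equivariantly
with respect to $\Gamma_z$. To each black face assign a unit vector orthogonal
to the vectors of its three neighbors. Reflections in orthogonal vectors
commute. So we obtain a homomorphism $\cG\to\mathrm{O}(4,\C)$ and, composing
with $\pr$, a representation
\begin{equation*}
\rho:\cG_0\to\PSL.
\end{equation*}

\medskip\noindent
\emph{Local models.} A vector $c_n$ of a chain occurs in at most five
consecutive blocks. So all faces that meet the tetrahedra around a given
vertex or edge of $\Pi_k$ are found in one of the following pieces.
\begin{enumerate}
\item[(a)] The polyhedron $\Pi(\cP)$ with the first $L$ blocks of each chain.
Here $t=0$. As $k\to\infty$, the vectors and the group $\Gamma_z$ tend to
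those of the real configuration with $z=0$.
\item[(b)] A sequence of $L$ consecutive blocks. If $U$ and $\eta$ are small,
an element of $\mathrm{SO}(4,\C)$ moves the vectors close to those of the
golden spiral or its mirror image.
\item[(c)] The last $L$ blocks of a chain, with the cap. Here $t=0$. If
$\Delta$ is small, an element of $\mathrm{SO}(4,\C)$ moves the vectors close
to those of the real configuration that ends at $P$, or its mirror image.
\end{enumerate}
In each case, the real configuration is a union of hyperbolic polyhedra, which
we call the \emph{model}. Its four reflected copies fit together. The
tetrahedra of the model are non-degenerate, the angle sums at the edges are
$2\pi$, and the cusps are complete. Moving the vectors by an element of
$\mathrm{SO}(4,\C)$ only conjugates $\rho$.

We place the vertices of $\widetilde M_k$ equivariantly with respect to
$\rho$. Finite vertices occur only in case (a). We leave one representative of
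each orbit where it is in the model. Now consider an ideal vertex. In the
model, the two generators of its group are independent parabolic
transformations. Their images under $\rho$ commute and are close to these. So
they have a common fixed point close to the vertex of the model, and we place
the vertex there.

The tetrahedra around each edge and each vertex are then close to those of the
model. Only finitely many local configurations occur, regardless of $k$. So
the required degree of closeness does not depend on $k$, and in cases (b) and
(c) it does not depend on $\Gamma$. Hence all tetrahedra are non-degenerate,
adjacent ones lie on opposite sides of their common face, and the angle sums
are close to $2\pi$. Being multiples of $2\pi$, they are equal to $2\pi$. This
gives $M_k$ a hyperbolic metric, not necessarily complete, whose holonomy
group is $\rho(\cG_0)$.

\medskip\noindent
\emph{Completion.} At an ideal vertex whose white vectors satisfy
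$\langle c,c'\rangle=-1$, the element $\pr(r_cr_{c'})$ is parabolic, and so is
the other generator. This end is a complete cusp. Every other ideal vertex
belongs to a step $G_{p,q}$ in \eqref{eqn:word}. The logarithmic holonomies of
its two generators are logarithms of their multipliers, and they are close to
their value $0$ in the model. After replacing the generators by their inverses
where necessary, they are therefore the numbers $u$ and $v$ of
section~\ref{sec:angles}. They satisfy equation~\eqref{eqn:filling}. By
Thurston \cite[ch.~4]{Th}, the metric completion is a hyperbolic manifold,
namely the Dehn filling of $M_k$ along the chosen slopes. Its group is
$\rho(\cG_0)$. Its volume is at most $24v_3m'k+O(1)$, where $v_3$ is the
maximal volume of a hyperbolic tetrahedron.

The restriction of $\rho$ to $\Gamma$ depends holomorphically on $z$, and it
is the inclusion for $z=0$. Convex cocompact groups are quasiconformally
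stable \cite{Ma}. So near $z=0$ we have a holomorphic map to $\QC(\Gamma)$,
and such a map is locally Lipschitz for the Teichm\"uller metric. Hence
$\rho|_\Gamma$ is a $(1+O(|z|))$-quasiconformal deformation. The dilatation is
less than $1+\eps/2$ for some
\begin{equation*}
k=\frac{\log\log(1/\eps)}{\log(9/8)}+O(1).
\end{equation*}
Finally, fill the remaining cusps along very long slopes. This gives a closed
hyperbolic manifold of smaller volume, and it changes $\rho|_\Gamma$ as little
as we like \cite[ch.~5,~6]{Th}. Since $m'\leq4m$, theorem~\ref{thm:basic} is
proved.

%---------------------------------------------------------------------

\section{Manifolds of bounded volume and the proof of theorem
\ref{thm:sharp}}\label{sec:lower}

The first assertion of theorem~\ref{thm:sharp} is contained in
theorem~\ref{thm:basic}. The upper bound $Cd$ is proved in
section~\ref{sec:few}, and the lower bound in sections~\ref{sec:count}
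and~\ref{sec:measure}.

\subsection{Packings with few quadrilaterals}\label{sec:few}

By theorem~\ref{thm:basic}, the upper bound follows from the next proposition.

\begin{proposition}
Almost every $\Gamma'\in\QC(\Gamma)$ has a packing with at most $d$ orbits of
quadrilateral gaps.
\end{proposition}

\begin{proof}
There are countably many combinatorial types of packings. By
proposition~\ref{prop:deform}, the packings of each type are parametrized by
some $\R^m$, and $z\mapsto\Gamma_z$ is an analytic map $\R^m\to\QC(\Gamma)$.
By Sard's theorem, almost every $\Gamma'$ is a regular value of all these
maps. Take a packing for such a $\Gamma'$ with minimal $m$, and suppose that
$m>d$.

Then there is a regular arc of packings for the same group, up to conjugacy.
Let $\dot z\neq0$ be its tangent vector, and choose $j$ with
$|\dot z_j|=|\dot z|$. By proposition~\ref{prop:deform}, the $j^{\text{th}}$
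quadrilateral moves with $|\dot y|<|\dot x|$. By
proposition~\ref{prop:golden}~(i), $\beta$ is not constant along the arc, so
it takes a rational value. There the quadrilateral can be filled, which
contradicts the minimality of $m$.
\end{proof}

\subsection{Counting manifolds with short geodesics removed}\label{sec:count}

There are infinitely many manifolds of volume at most $V$. But each of them
becomes a member of a short list when its extremely short geodesics are
removed. The meaning of `extremely short' has to depend on the manifold. For
an integer $d\geq1$ and $j\geq0$, let
\begin{equation}\label{eqn:aj}
a_j=12V^2\Big(1+\frac{12}{d}\Big)^j,
\qquad\text{so that}\qquad
\frac{d\,a_j}{12}=dV^2+a_0+\dots+a_{j-1}.
\end{equation}

\begin{proposition}\label{prop:count}
For large $V$, there are families $\mathcal{N}_j$ of hyperbolic
$3$-manifolds, $0\leq j\leq CV$, with $|\mathcal{N}_j|\leq\exp(d\,a_j/12)$ and
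with the following property. Each hyperbolic $3$-manifold $M$ of volume at
most $V$ contains, for some $j$, a possibly empty geodesic link $\Sigma$ of
total length at most $CVe^{-a_j}$ such that $M-\Sigma\in\mathcal{N}_j$. The
constant $C$ is absolute.
\end{proposition}

\begin{proof}
Fix a Margulis constant, and a number $\ell_*$ so small that the Margulis
tubes of geodesics shorter than $\ell_*$ have radius at least $3$. Let
$\ell_1\geq\dots\geq\ell_n$ be the lengths of these geodesics in $M$, and put
$\ell_{n+1}=0$. Shrink their tubes and the cusps by the distance $1$, and
remove them. The remaining compact manifold $K$ has uniformly bounded geometry
up to its boundary. So it has a triangulation by at most $CV$ simplices that
are uniformly bilipschitz to the standard simplex, and $n\leq CV$. This is the
argument of J{\o}rgensen and Thurston \cite[section~5.11]{Th}; see also
\cite{KR}. There are at most $(CV)^{CV}$ such triangulations.

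Let $r$ be the radius of the $i^{\text{th}}$ removed tube. Its boundary has a
collar of width $1$, so its area $2\pi\ell_i\sinh r\cosh r$ is at most $CV$.
The length $2\pi\sinh r$ of the meridian is therefore at most
$C\sqrt{V/\ell_i}$, and the meridian is homotopic to an edge path of
comparable length. Its homology class is determined by the intersection
numbers with two fixed simple cycles of the dual graph of the torus. So it is
one of at most $CV/\ell_i$ classes.

Let $j\geq0$ be the least index with $\ell_{j+1}<e^{-a_j}$. Let $\Sigma$
consist of the geodesics with indices greater than $j$. Its total length is at
most $CVe^{-a_j}$. By Mostow--Prasad rigidity, $M-\Sigma$ is determined by the
triangulation of $K$, the first $j$ boundary tori, and their meridians. Since
$\ell_i\geq e^{-a_{i-1}}$ for $i\leq j$, the number of possibilities is at
most
\begin{equation*}
(CV)^{CV}\prod_{i=1}^{j}\big(CV^2e^{a_{i-1}}\big)
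\leq\exp(V^2+a_0+\dots+a_{j-1}).
\end{equation*}
Now use equation~\eqref{eqn:aj}.
\end{proof}

\subsection{Volumes and lengths. The lower bound}\label{sec:measure}

Let $\mathcal{V}(V)\subset\R$ be the set of volumes at most $V$. We define a
similar set for the translation lengths $\ell(\gamma)$. Fix $B>1$. Let
$\mathcal{L}(V)\subset\R^d$ be the set of all tuples
$(\ell(\gamma_1),\dots,\ell(\gamma_d))$ of the following kind. The $\gamma_i$
lie in the group of a hyperbolic manifold of volume at most $V$, and
$\ell(\gamma_i)\geq1/B$. Moreover, some point $o\in\HH$ is moved at most $B$
by all $\gamma_i$, and by two further elements of the group that generate a
non-elementary subgroup.

\begin{proposition}\label{prop:measure}
There is an absolute constant $C$ such that, for $V$ large in terms of $d$ and
$B$, the neighborhood of $\mathcal{L}(V)$ of radius $\exp(-e^{CV/d})$ has
measure at most $e^{-V}$. The same holds for $\mathcal{V}(V)$, with $d=1$.
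\end{proposition}

\begin{proof}
Let $M$, $j$, and $\Sigma$ be as in proposition~\ref{prop:count}. Put
$N=M-\Sigma$, and let $\ell\leq CVe^{-a_j}$ be the length of $\Sigma$.

We first compare the volumes. For small $\mu$, the $\mu$-thin part of $N$ has
volume at most $C\mu\vol N$. Indeed, its tubes of radius at most $1$ have
volume $O(\mu)$ each, and there are $O(\vol N)$ of them. Every other component
lies at depth at least $\log(1/\mu)-C$ in a Margulis tube or cusp, so it fills
a fraction $O(\mu^2)$ of it. Now apply the drilling theorem with
$\mu=C\ell^{1/5}$ and $\log J=C\ell^{1/2}$. It gives
$\vol N^{\geq\mu}\leq J^3\vol M$. Since Dehn filling decreases the volume,
\begin{equation}\label{eqn:volchange}
0\leq\vol N-\vol M\leq CV\ell^{1/5}\leq e^{-a_j/6}.
\end{equation}

We turn to the lengths. In this paragraph and the next, constants may depend
on $B$. Two elements that generate a non-elementary group cannot preserve a
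lifted Margulis tube or cusp. So a point that they move a bounded distance is
not deep in the thin part. Hence a ball of any given radius around $o$
projects into $M^{\geq\mu}$, where $\mu$ depends only on $B$ and the radius.
Since $\ell(\gamma_i)\geq1/B$, the axis of $\gamma_i$ passes within bounded
distance of $o$. Apply the drilling theorem with a fixed small $\mu$ and
$\log J=C\ell$. It carries the loops at $o$, and their homotopies to closed
geodesics, into $N$. We obtain elements $\gamma_i'$ of the group of $N$ with
$\ell(\gamma_i')\leq J\ell(\gamma_i)$.

The two further loops still generate a non-elementary group in $N$, because
this group maps onto the one in $M$. So a large ball around the new base point
is thick as well. Suppose that $\ell(\gamma_i')<\ell(\gamma_i)/J$. Move from
the base point towards the axis or the parabolic fixed point of $\gamma_i'$.
After a bounded distance, either we reach the axis or the displacement drops
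below $1/(2B)$. In both cases we find a loop in $N^{\geq\mu}$ which represents
$\gamma_i'$ and is shorter than $\ell(\gamma_i)/J$. Its image in $M$ would be
shorter than $\ell(\gamma_i)$, which is impossible. Hence
\begin{equation}\label{eqn:lenchange}
|\ell(\gamma_i')-\ell(\gamma_i)|\leq C\ell\leq e^{-a_j/6}.
\end{equation}
The thick part of $N$ is covered by $O(V)$ small balls, and $O(1)$ classes of
loops of bounded length pass through each of them. So for given $N$ there are
at most $C_BV$ possible values of $\ell(\gamma_i')$.

By \eqref{eqn:volchange} and \eqref{eqn:lenchange}, the set in question is
covered by cubes, of which at most $(C_BV)^d\exp(d\,a_j/12)$ have side length
$2e^{-a_j/6}$, where $0\leq j\leq CV$. For these $j$ and large $V$,
equation~\eqref{eqn:aj} shows that $a_j\leq e^{C'V/d}$ with an absolute
constant $C'$. So the doubled cubes cover the neighborhood of radius
$\exp(-e^{C'V/d})$. Their total measure is at most
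\begin{equation*}
\sum_j\big(4C_BVe^{-a_j/12}\big)^d\leq e^{-V},
\end{equation*}
because $a_j\geq12V^2$.
\end{proof}

We can now prove the lower bound in theorem~\ref{thm:sharp}. Translation
lengths are real analytic functions on $\QC(\Gamma)$, and they determine a
Zariski dense group up to isometry \cite{Ki}. Hence there are
$\gamma_1,\dots,\gamma_d\in\Gamma$ whose lengths define a map
$\Phi:\QC(\Gamma)\to\R^d$ with Jacobian not identically zero. Preimages of
null sets under $\Phi$ are null sets.

Fix a compact subset of $\QC(\Gamma)$. For a suitable $B$, the conditions in
the definition of $\mathcal{L}(V)$ hold in a neighborhood of this set, and
$\Phi$ is Lipschitz there. So if $\Gamma'$ is in the compact set, $\eps$ is
small, and $V(\Gamma',\eps)<V$, then $\Phi(\Gamma')$ is within $C_B\eps$ of
$\mathcal{L}(V)$. By proposition~\ref{prop:measure} and the Borel--Cantelli
lemma, for almost every $\Gamma'$ and all large integers $V$, the distance
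from $\Phi(\Gamma')$ to $\mathcal{L}(V)$ is at least $\exp(-e^{CV/d})$.
Therefore
\begin{equation*}
V(\Gamma',\eps)\geq\frac dC\,\log\log(1/\eps)-O(1).
\end{equation*}
This finishes the proof of theorem~\ref{thm:sharp}.

%---------------------------------------------------------------------

\section{Other approximation problems}\label{sec:other}

\subsection{Real angles. Proof of theorem \ref{thm:patterns}}

Let $\Gamma$ be the Fuchsian group of $X$. Choose a packing of the upper half
plane whose quadrilateral gaps are within $\eta$ of $Q_*$, and add its mirror
image. We use only those real $z$ that take equal values on mirror images.
Then $\Gamma_z$ is Fuchsian, and $f_z$ induces an $e^{|z|}$-quasiconformal map
from $X$ to its quotient surface.

Repeat the proof of proposition~\ref{prop:greedy}, with the constants $t=0$
and $t=\sin^2(\pi/2p)$ in place of the functions $t_{p,q}$. All quantities are
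now real. If the zero $t$ of $D$ is positive, it is within $Ct^{3/2}$ of one
of these constants, and we get $|\delta_i|\leq C|\delta_{i-1}|^{3/2}$. If it
is not positive, we use $t=0$. Then the defect grows by a factor of at most
$3$ and changes its sign, by equation~\eqref{eqn:expand} and because
$\lambda<0$. The sign of $D'(0)$ is always the same. So in the next step the
zero of $D$ is positive, unless the defect is already $0$. Hence
$|\delta_k|\leq\exp(-e^{ck})$.

The proof of proposition~\ref{prop:close} now gives a real $z$ with
$|z|=O(\exp(-e^{ck}))$. Each step $G_t$ inserts a disc into a gap of
$f_z(\cP)$, which overlaps one earlier disc at the angle $0$ or $\pi/p$. After
the cap has been inserted, all gaps are triangles. The pattern has $O(k)$
circles, and $k=O(\log\log(1/\eps))$ suffices.

\subsection{The set of volumes. Proof of theorem \ref{thm:gaps}}

By proposition~\ref{prop:measure}, the neighborhood of $\mathcal{V}(V+1)$ of
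radius $\exp(-e^{C(V+1)})$ cannot cover the middle third of $[V,V+1]$. This is
the lower bound.

The upper bound is much easier than theorem~\ref{thm:basic}, because volumes
can be added exactly. A \emph{belt} of a link is an unknotted component that
bounds a disc which is punctured twice by the rest of the link. Adams
\cite{Ad} showed that the belted sum of two hyperbolic links with belts is a
hyperbolic link with a belt, and that its volume is the sum of their volumes.
Burton \cite{Bu} has used this to approximate volume densities.

Draw the Borromean rings with two belts, and let $v$ be their volume. Surgery
with coefficient $1/q$ on one of the belts gives a link with a belt. For large
$q$ it is hyperbolic, and by Neumann and Zagier \cite{NZ} its volume is
$v-D_q$, where
\begin{equation*}
D_q=a\,q^{-2}+O(q^{-3}),\qquad a>0.
\end{equation*}
Hence there is an $r_0<1/e$ such that for each $r\in(0,r_0]$ some $q$
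satisfies
\begin{equation}\label{eqn:egypt}
0<r-D_q\leq Cr^{3/2}\leq r^{4/3}.
\end{equation}

Given a large number $T$, let $n=\lfloor T/v\rfloor+1$ and $r=nv-T\in(0,v]$.
By subtracting a fixed $D_q<r_0$ a bounded number of times, we bring $r$ into
$(0,r_0]$. Then we use \eqref{eqn:egypt} until $n$ numbers $D_{q_i}$ have been
subtracted. The belted sum of the corresponding links has volume
\begin{equation*}
nv-\sum_{i=1}^nD_{q_i}\;\in\;\big(T,\;T+\exp(-e^{cT})\big).
\end{equation*}
Filling its cusps along long slopes gives a closed manifold whose volume lies
in the same interval. This proves theorem~\ref{thm:gaps}.

%---------------------------------------------------------------------

\appendix

\section*{Appendix: Formulas for quadrilaterals}

Let $e_0,\dots,e_3$ be an orthonormal basis of $\R^{3,1}$ with
$\langle e_0,e_0\rangle=-1$, and put
\begin{equation*}
C(w)=\cot s\;e_0+\csc s\,(\cos2w\;e_1+\sin2w\;e_2).
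\end{equation*}
The quadrilateral with coordinates $(s,w)$ is represented by the unit vectors
\begin{equation*}
c_0=C(0),\qquad c_2=C(w),\qquad c_1,c_3=\tan s\;e_0\pm\sec s\;e_3.
\end{equation*}
Consecutive vectors have product $-1$, and
\begin{equation}\label{eqn:gram}
\langle c_1,c_3\rangle=1-\frac{2}{\cos^2s},\qquad
\langle c_0,c_2\rangle=1-\frac{2\sin^2w}{\sin^2s}.
\end{equation}
The relabeling $R$ exchanges these two products. So $R(s,w)=(s',w')$ satisfies
$\cos s'=\sin s/\sin w$ and $\sin w'=\sin s'/\cos s$, and hence
$\cos w'=\pm\tan s\cot w$. The sign is negative, because $w'\to\pi$ as
$w\to s$, when $c_0$ and $c_2$ come together on the inside.

The disc $c_4=C(\sigma)$ touches $c_1$ and $c_3$. By \eqref{eqn:gram}, it
satisfies $\langle c_0,c_4\rangle=-1+2t$ if $\sin\sigma=\sqrt{1-t}\,\sin s$.
Therefore $G_t(s,w)=(s',w')$ is given by
\begin{equation}\label{eqn:Gt}
\begin{gathered}
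\sigma=\arcsin\big(\sqrt{1-t}\,\sin s\big),\\
\cos s'=\frac{\sin s}{\sin(w-\sigma)},\qquad
\cos w'=-\tan s\,\cot(w-\sigma).
\end{gathered}
\end{equation}
Near $Q_*$, the vectors $c_0,\dots,c_3$ form a basis. So any four vectors in
$\C^4$ with the same products differ from them by a unique element of
$\mathrm{O}(4,\C)$, and $c_4$ is determined by these vectors and $t$.

Let $\alpha=(\sqrt3-1)/2$, so that $1-2\alpha^2=2\alpha$. Define $Q_*$ by
\begin{equation*}
\sin\frac{s_*}{2}=\alpha,\qquad w_*=\frac{\pi+s_*}{2}.
\end{equation*}
Then $\cos s_*=2\alpha$, $\tan s_*=\cos(s_*/2)$, and
$\cos^2(s_*/2)=\sqrt3/2$. Since $s_*<\pi/3$, we have $w_*>2s_*$.
Substitution in \eqref{eqn:Gt} shows that $G(Q_*)=Q_*$, and differentiation
gives
\begin{equation*}
DG(Q_*)=\frac{2}{\sqrt3}
\begin{pmatrix}-1-\alpha&\alpha\\[2pt]1+\dfrac1{4\alpha}&-1\end{pmatrix}.
\end{equation*}
The determinant is $1$ and the trace is $-(1+\sqrt3)$. So the eigenvalues are
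$\lambda=-2.29\ldots$ and $1/\lambda$. At $t=0$ we have
$\partial_t\sigma=-\frac12\tan s$, and hence
\begin{equation*}
\partial_tG_t(Q_*)=\tfrac12\tan s_*\;DG(Q_*)\binom01 .
\end{equation*}
Since $\alpha\neq0$, the vector $(0,1)$ is not an eigenvector. It follows that
$\partial_tG_t(Q_*)$ is not in the stable direction.

Finally we derive equations~\eqref{eqn:uv}. Rotate the picture so that $c_0$
and $c_4$ become $C(\mp\sigma/2)$. Then
\begin{equation*}
b,b'=\frac{1}{\cos s\,\tan\sigma}
\Big(e_0+\frac{\cos s}{\cos\sigma}\,e_1\pm\sin s\;e_3\Big),
\end{equation*}
and
\begin{equation*}
\langle b,b'\rangle=1-2\,\frac{\tan^2s}{\tan^2\sigma}
=1-2\,\frac{1+t\tan^2s}{1-t}.
\end{equation*}
For real unit vectors, the square of the trace of $\pr(r_cr_{c'})$ is
$4\langle c,c'\rangle^2$. By analytic continuation, this holds for complex
unit vectors too. For a transformation with multiplier $e^u$, the square of
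the trace is $4\cosh^2(u/2)$. Hence $\cosh(u/2)=1-2t$ and
$\cosh(v/2)=-\langle b,b'\rangle$. That is,
\begin{equation*}
\sinh^2\frac u4=-t,\qquad
\sinh^2\frac v4=\frac{t}{(1-t)\cos^2s}=-\frac{\tanh^2(u/4)}{\cos^2s}.
\end{equation*}

%---------------------------------------------------------------------

\begin{thebibliography}{FuPS22}

\bibitem[Ada85]{Ad}
C.~C. Adams.
Thrice-punctured spheres in hyperbolic $3$-manifolds.
\emph{Trans. Amer. Math. Soc.} 287 (1985), 645--656.

\bibitem[AB60]{AB}
L.~Ahlfors and L.~Bers.
Riemann's mapping theorem for variable metrics.
\emph{Ann. of Math.} 72 (1960), 385--404.

\bibitem[BDS94]{BDS}
A.~F. Beardon, T.~Dubejko, and K.~Stephenson.
Spiral hexagonal circle packings in the plane.
\emph{Geom. Dedicata} 49 (1994), 39--70.

\bibitem[Ber70]{Be}
L.~Bers.
Spaces of Kleinian groups.
In \emph{Several Complex Variables I}, Lecture Notes in Math. 155,
Springer, 1970.

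\bibitem[BS04]{BS}
A.~I. Bobenko and B.~A. Springborn.
Variational principles for circle patterns and Koebe's theorem.
\emph{Trans. Amer. Math. Soc.} 356 (2004), 659--689.

\bibitem[Bro85]{Br85}
R.~Brooks.
On the deformation theory of classical Schottky groups.
\emph{Duke Math. J.} 52 (1985), 1009--1024.

\bibitem[Bro86]{Br86}
R.~Brooks.
Circle packings and co-compact extensions of Kleinian groups.
\emph{Invent. Math.} 86 (1986), 461--469.

\bibitem[Bur15]{Bu}
S.~D. Burton.
The spectra of volume and determinant densities of links.
arXiv:1507.01954.

\bibitem[Cur22]{Cu}
D.~R. Curtiss.
On Kellogg's Diophantine problem.
\emph{Amer. Math. Monthly} 29 (1922), 380--387.

\bibitem[FuPS22]{FuPS}
U.~Fuchs, J.~S. Purcell, and J.~Stewart.
Constructing knots with specified geometric limits.
arXiv:2202.01377.

\bibitem[FPS22]{FPS}
D.~Futer, J.~S. Purcell, and S.~Schleimer.
Effective bilipschitz bounds on drilling and filling.
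\emph{Geom. Topol.} 26 (2022), 1077--1188.

\bibitem[Gro81]{Gr}
M.~Gromov.
Hyperbolic manifolds according to Thurston and J{\o}rgensen.
In \emph{S\'eminaire Bourbaki 1979/80}, Lecture Notes in Math. 842,
Springer, 1981.

\bibitem[HM12]{HM}
C.~Hodgson and H.~Masai.
On the number of hyperbolic $3$-manifolds of a given volume.
arXiv:1203.6551.

\bibitem[Kim01]{Ki}
I.~Kim.
Marked length rigidity of rank one symmetric spaces and their product.
\emph{Topology} 40 (2001), 1295--1323.

\bibitem[KR11]{KR}
T.~Kobayashi and Y.~Rieck.
A linear bound on the tetrahedral number of manifolds of bounded volume
(after J{\o}rgensen and Thurston).
\emph{Contemp. Math.} 560 (2011), 27--42.

\bibitem[Lac04]{La}
M.~Lackenby.
The volume of hyperbolic alternating link complements. With an appendix by
I.~Agol and D.~Thurston.
\emph{Proc. London Math. Soc.} 88 (2004), 204--224.

\bibitem[Mar74]{Ma}
A.~Marden.
The geometry of finitely generated Kleinian groups.
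\emph{Ann. of Math.} 99 (1974), 383--462.

\bibitem[Mil12]{Mi}
C.~Millichap.
Factorial growth rates for the number of hyperbolic $3$-manifolds of a given
volume.
arXiv:1209.1042.

\bibitem[NZ85]{NZ}
W.~D. Neumann and D.~Zagier.
Volumes of hyperbolic three-manifolds.
\emph{Topology} 24 (1985), 307--332.

\bibitem[PdM82]{PdM}
J.~Palis and W.~de~Melo.
\emph{Geometric Theory of Dynamical Systems}.
Springer, 1982.

\bibitem[Syl80]{Sy}
J.~J. Sylvester.
On a point in the theory of vulgar fractions.
\emph{Amer. J. Math.} 3 (1880), 332--335.

\bibitem[Thu]{Th}
W.~P. Thurston.
\emph{The Geometry and Topology of Three-Manifolds}.
Lecture notes, Princeton University, 1978--1980.

\end{thebibliography}

\end{document}
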